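\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Prym-Brill-Noether loci and a Pfaffian formula]{K-classes of Prym-Brill-Noether loci\\ and a Pfaffian formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

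\begin{abstract}
Anderson, Chen, and Tarasca expressed the K-class of the degeneracy locus of a 321-avoiding permutation as a determinant. We extend their theorem to all classical groups. For every fully commutative element of a Weyl group of type B, C, or D, the class is a single explicit Pfaffian, which reduces to their determinant for an unsigned permutation.

The loci of type C occur in the Prym variety of a double cover branched at two points. For every signed permutation, we prove that they have the expected dimension on a general cover, and we compute the Euler characteristic of the structure sheaf.
\end{abstract}

\maketitle

The line bundles on a curve whose sections vanish to prescribed orders at two points form a degeneracy locus in the Picard variety. Anderson, Chen, and Tarasca \cite{ACT} computed the Euler characteristic of this locus by proving a determinantal formula for the K-class of the degeneracy locus of any 321-avoiding permutation. These permutations are the \emph{fully commutative} elements of the symmetric group: any two of their reduced words differ only by exchanges of commuting generators. The notion makes sense in every Weyl group, so one may ask for the same theorem for symplectic and orthogonal bundles.

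This article contains two theorems. Theorem~\ref{t.pf}, the principal one, answers this question for every fully commutative element in every classical type, and has the formula of \cite{ACT} as a special case. Theorem~\ref{t.prym} is the symplectic counterpart of the Euler characteristic computation of \cite{ACT}, together with the dimension theorem needed to apply it.

We state the result on curves first. Let $C$ be a smooth complex projective curve with an involution $\iota$ having exactly two fixed points $P$ and $Q$, and let $g\geq1$ be the genus of $C/\iota$. Then
\[
 \cP=\{L\in\Pic^{2g-1}(C)\mid L\otimes\iota^*L\cong K_C\}
\]
is a torsor under the $g$-dimensional Prym variety. Regard a signed permutation $w$ as a permutation of the half-integers, by replacing $\pm k$ with $\pm(k-\frac12)$. Put $r_w(p,q)=\#\{k\in\ZZ+\frac12\mid k<p,\ w(k)>q\}$, and define the \emph{two-pointed Prym-Brill-Noether locus}
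\[
 W^w=\{L\in\cP\mid h^0(C,L(pQ-qP))\geq r_w(p,q)\text{ for all }p,q\in\ZZ\}.
\]
Its scheme structure is given in \S\ref{s.prym}. Let $\ell(w)$ be the Coxeter length, and let $H_k(w)$ be the number of words of length $k$ in the simple reflections whose Demazure product is $w$.

\begin{thm}\label{t.prym}
Let $w$ be any signed permutation, and put $\rho=g-\ell(w)$.
\begin{enumerate}[(i)]
\item If $\rho\geq0$, then $W^w$ is nonempty.
\item If $W^w$ has dimension $\rho$, then it is Cohen-Macaulay, and
\[
 \chi(\OO_{W^w})=(-1)^\rho\,2^g\,H_g(w).
\]
\item For general $(C,\iota)$, the locus $W^w$ has dimension $\rho$ if $\rho\geq0$, and is empty otherwise.
\end{enumerate}
\end{thm}

Conditions on $h^0(L)$ alone were studied for ramified covers by Kanev \cite{Ka} and Bud \cite{Bu}. For \'etale covers, see \cite{DP,Tar,Je}. The theorem is modeled on work of Chan and Pflueger \cite{CP,Pf1,Pf3} on curves without involution. In particular, Pflueger \cite{Pf3} proposed that Euler characteristics in that setting count such words, and our proof of (iii) adapts his degeneration.

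\medskip

Next we describe the degeneracy loci. Let $X$ be a Cohen-Macaulay variety over an algebraically closed field of characteristic different from $2$. Let $V$ be a vector bundle on $X$ with structure group $SO_{2n+1}$, $Sp_{2n}$, or $SO_{2n}$ (types B, C, D), carrying two complete isotropic flags
\[
 E=E_0\supset E_1\supset\cdots\supset E_n=0,\qquad F=F_0\supset F_1\supset\cdots\supset F_n=0.
\]
Thus $E_p$ and $F_p$ have rank $n-p$. In type D we take $\dim(E\cap F)$ even. An element $w$ of the Weyl group $\langle s_0,\ldots,s_{n-1}\rangle$ defines a locus $\Omega_w\subseteq X$ of expected codimension $\ell(w)$; see \S\ref{ss.loci}.

Consider reduced words $w=R_r\cdots R_2R_1$ built from integers
\[
 n>q_1>\cdots>q_r\geq0,\qquad p_1>\cdots>p_d\geq1,\qquad d\leq r,
\]
where in type D we require $q_r\geq1$ and $p_d\geq2$. For $j\leq d$, the \emph{row} $R_j$ is $s_{q_j}s_{q_j-1}\cdots s_{p_j}$. There are two ways to choose the remaining rows.
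\begin{itemize}
\item \emph{Skew elements.} Here $p_j\leq q_j+1$, and $R_j=s_{q_j}\cdots s_1s_0$ for $j>d$. In type D, these rows are instead $s_{q_j}\cdots s_2s_0$ for $j-d$ odd, and $s_{q_j}\cdots s_2s_1$ for $j-d$ even.
\item \emph{Peak elements.} Here $d=r-1$ and $p_j\leq q_j$. For some $b$ with $1\leq b\leq q_r$ and $b<p_{r-1}$, the last row is $s_{q_r}\cdots s_1s_0s_1\cdots s_b$. In type D it is $s_{q_r}\cdots s_1s_0s_2\cdots s_b$, which ends at $s_0$ if $b=1$.
\end{itemize}
By a theorem of Stembridge \cite[Theorems 5.1 and 10.1]{St}, these are exactly the fully commutative elements, up to exchanging $s_0$ and $s_1$ in type D. That exchange amounts to replacing $E$ and $F$ by the other maximal isotropic subbundles containing $E_1$ and $F_1$, so we may ignore it.

For a vector bundle $U$, put $e_U(t)=\sum_k(-t)^k[\bigwedge^kU^*]$. Let $\eta(t)$ be $1-t$, $1-t^2$, or $1$ in types B, C, D respectively, and set
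\[
 \phi(t)=\frac{\eta(t)\,e_{E^*}(t)}{1-t^2},\qquad
 \kappa(t,t')=\frac{t-t'}{1-tt'},\qquad
 \langle f\rangle_i=\sum_{\tau\in\{0,\infty,1,-1\}}\Res_{t=\tau}\ \frac{t^{i-r}f(t)}{e_{F_{q_i}}(t)}\,\frac{dt}{t}.
\]
Chern roots are treated as indeterminates when taking residues; \S\ref{ss.br} explains why the results are K-classes. For $f(t,t')$, the symbol $\langle f\rangle_{ik}$ means that $\langle\ \rangle_k$ is applied in $t'$, and then $\langle\ \rangle_i$ in $t$. We write $[f]_0$ for the constant term of the expansion of $f$ at $u=0$.

We attach a skew-symmetric matrix $M_w$ to $w$ by listing its entries above the diagonal. For a skew element, put
\[
 \psi_j(u)=\frac{u^{j-1-r}}{\eta(1/u)\,e_{(E/E_{p_j})^*}(1/u)},\qquad
 g_j(t)=\frac{t^{r-j}(1-t^2)}{\eta(t)\,e_{(E/E_{p_j})^*}(t)}-[\psi_j(u)\kappa(u,t)]_0 .
\]
The indices are $\bar d<\cdots<\bar1<1<\cdots<r$, followed by one more index $*$ if $r+d$ is odd, and
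\begin{equation}\label{e.skew}
\begin{gathered}
 M_{ik}=\langle\phi(t)\phi(t')\kappa(t,t')\rangle_{ik},\qquad
 M_{\bar\jmath i}=\langle\phi\, g_j\rangle_i,\qquad
 M_{\bar k\bar\jmath}=-[\psi_j(u)g_k(u)]_0,\\
 M_{i*}=\langle\phi\rangle_i,\qquad M_{\bar\jmath *}=-[\psi_j]_0 .
\end{gathered}
\end{equation}

For a peak element, let $a\leq r-1$ be maximal such that $p_{r-k}=b+k$ for $1\leq k\leq a$. Put $m=a+b$ and
\[
 G_j(t)=t^{r-j}e_{E^*_{\max(p_j,m)}}(t)\quad(j<r),\qquad G_r(t)=\phi(t)\,e_{E/E_m}(t).
\]
The indices are $\bar r<\cdots<\bar1<1<\cdots<r$, with $\bar r$ and $\overline{r-a}$ omitted if $a>0$, and
\begin{equation}\label{e.peak}
 M_{\bar k\bar\jmath}=0,\quad M_{\bar\jmath i}=\langle G_j\rangle_i,\quad
 M_{ik}=(-1)^{a-1}\left\langle\frac{G_{r-a}(t)G_r(t')-G_r(t)G_{r-a}(t')}{1-tt'}\right\rangle_{ik}.
\end{equation}
Note that $M_{ik}=0$ when $a=0$.

\begin{thm}\label{t.pf}
Let $w$ be a fully commutative element of type B, C, or D, and assume that $\Omega_w$ has codimension $\ell(w)$. Then $\Omega_w$ is Cohen-Macaulay, and
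\[
 [\OO_{\Omega_w}]=\Pf(M_w)\cdot[\OO_X].
\]
This holds in the Grothendieck group of coherent sheaves $K_\circ(X)$ in type C, and in $K_\circ(X)[\frac12]$ in types B and D.
\end{thm}

The proof occupies \S\ref{s.pf}. For a skew element with $d=r$, the Pfaffian becomes the determinant of \cite{ACT}, entry for entry (Corollary~\ref{c.det}). At the other extreme, $d=0$ gives the loci $\{\dim(E\cap F_{q_i})\geq i\}$. For these, and for the vexillary loci generalizing them, Pfaffian formulas are due to Kazarian \cite{Kz} in cohomology, and to Hudson-Ikeda-Matsumura-Naruse \cite{HIMN} and Anderson \cite{An} in K-theory. For the remaining elements, the formulas known to us are sums over words \cite{KN}, or over tableaux for the skew elements of Tamvakis \cite{Tam}. The shape of \eqref{e.skew} is that of the Pfaffian of J\'ozefiak-Pragacz \cite{JP} and Nimmo \cite{Ni} for skew Schur $Q$-functions. There the block $M_{\bar k\bar\jmath}$ vanishes, while in K-theory it need not.

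We do not treat the exceptional groups, and we do not classify all elements that admit a Pfaffian formula.

\section{Background and preliminaries}

\subsection{The universal case}\label{ss.loci}

For $i\geq1$, the generator $s_i$ exchanges $i$ and $i+1$. The generator $s_0$ sends $1$ to $-1$ in types B and C, and sends $(1,2)$ to $(-2,-1)$ in type D. Two isotropic flags are in \emph{position} $v$ if there are hyperbolic pairs $\mathbf e_{\pm1},\ldots,\mathbf e_{\pm n}$ with
\[
 F_q=\langle \mathbf e_k\mid k>q\rangle,\qquad E_p=\langle \mathbf e_{-v(k)}\mid k>p\rangle .
\]
Let $G$ be the structure group, $T$ a maximal torus, and $Fl$ the flag variety. The closure of the set of pairs in position $w$ is a Cohen-Macaulay subvariety of $Fl\times Fl$ of codimension $\ell(w)$. The scheme $\Omega_w$ is its preimage under local trivializations of $V$. For the standard facts on Schubert varieties used in this section, see \cite{BK}.

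Write $[w]$ for the class of this subvariety in $\cK=K_G(Fl\times Fl)=K_T(Fl)$. If $\Omega_w$ has codimension $\ell(w)$, then it is Cohen-Macaulay and the higher Tor sheaves of the pullback vanish, by \cite[Lemma~1.1]{ACT} and its proof. Hence $[\OO_{\Omega_w}]=[w]\cdot[\OO_X]$, and Theorem~\ref{t.pf} reduces to the identity $[w]=\Pf(M_w)$.

Put $X_k=[E_{k-1}/E_k]$ and $Y_k=[F_{k-1}/F_k]$. We call these the \emph{roots} of $E$ and $F$. In types B and D we invert $2$ and the elements $1+Y_k$ in $\cK$. They act invertibly on $K_\circ(X)[\frac12]$, since $Y_k-1$ is nilpotent there. An element of $\cK$ is determined by its values at the $T$-fixed points. At the fixed point $v$ we have $X_k=Y_{v(k)}^{-1}$, where $Y_{-k}=Y_k^{-1}$. Formulas with denominators are to be read at the fixed points.

\subsection{Demazure operators}

Let $\partial_i$ be push-forward followed by pullback along the $i$-th $\mathbb P^1$-fibration of the variety of flags $E_\bullet$. Then $\partial_i[w]=[ws_i]$ if $ws_i<w$, and $\partial_i[w]=[w]$ otherwise. The same operators for $F_\bullet$ remove letters on the left. If $\omega_i$ is the relative cotangent bundle, then
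\begin{equation}\label{e.dem}
 \partial_if=\frac{f}{1-\omega_i}+\frac{s_if}{1-\omega_i^{-1}} .
\end{equation}
Here $\omega_i=X_{i+1}/X_i$ for $i\geq1$, and $\omega_0$ is $X_1$, $X_1^2$, or $X_1X_2$ in types B, C, D. In particular $\partial_i1=1$ and $\partial_i\omega_i=-1$, and $\partial_i$ kills line bundles of degree $-1$ on the fibers.

\subsection{The brackets}\label{ss.br}

\begin{lemma}\label{l.br}
The entries of $M_w$ belong to $\cK$. At a fixed point, each bracket in \eqref{e.skew} and \eqref{e.peak} may be computed by applying, in each of its variables, the operator
\[
 I_i(f)=\sum_{k>q_i}\ \frac{Y_k^{\,i-r}f(Y_k)}{\prod_{l>q_i,\ l\neq k}(1-Y_k/Y_l)} .
\]
\end{lemma}

\begin{proof}
If $f$ has no poles outside $\{0,\infty,\pm1\}$, then $\langle f\rangle_i=I_i(f)$ by the residue theorem. This covers $\phi$, $\phi g_j$, and $G_j$.

A function $f(t,t')$ inside a double bracket has a further pole at $t'=1/t$, but this pole disappears when $t=Y_k$. Indeed, $\phi(t)\phi(1/t)$ vanishes at every $X_l^{\pm1}$, hence at $Y_k$. For $a>0$ the same holds for $G_{r-a}(t)G_r(1/t)$ and $G_r(t)G_{r-a}(1/t)$. So the inner bracket agrees with the operator $I$ whenever $t$ is a root of $F$. As a function of $t$, it has poles only in $\{0,\infty,\pm1\}$, and the first case applies to the outer bracket.

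Residues at $0$ and $\infty$, and constant terms $[\ ]_0$, are Laurent polynomials in the roots. In type C there are no other residues. Residues at $-1$ introduce only the denominators $2$ and $1+Y_k$.

Residues at $1$ occur only in type D. Writing $1/e_{F_q}=e_{F/F_q}/e_F$, we see that they introduce only the value of $e_{E^*}/e_F$ at $1$. (For the double residue in \eqref{e.peak}, note that $e_{E/E_m}(1)/e_{(E/E_m)^*}(1)$ is a signed monomial.) At a fixed point, $e_{E^*}/e_F$ is the product of $(1-tY)/(1-t/Y)$ over the roots $Y$ of $E\cap F$. Their number is even, so the value at $1$ equals the value at $-1$, which lies in $\cK$.
\end{proof}

\subsection{Reduction to an isotropic Grassmannian}

Let $w$ be a skew or peak element, and let $\tilde w$ be obtained from it by replacing each $q_i$ with $n-i$. We will see that $[\tilde w]=\Phi(t_1,\ldots,t_r)$, where the $t_i$ are the roots of $S=F_{n-r}$. Here $\Phi$ is a symmetric rational function with coefficients in the $X_k$, and with poles only along $t_it_k=1$ and $t_i=\pm1$. Put $\Delta=\prod_{i<k}(t_i-t_k)$.

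\begin{proposition}\label{p.red}
In this situation $[w]=I_1\cdots I_r(\Delta\Phi)$, where $I_i$ acts on $t_i$.
\end{proposition}

\begin{proof}
For $i=r,r-1,\ldots,1$ in turn, remove the letters $s_{n-i},\ldots,s_{q_i+1}$ from the left of row $i$ of $\tilde w$. They commute with what remains of the rows $R_r,\ldots,R_{i+1}$, so each removal is a Demazure operator for $F_\bullet$. The operators for row $i$ compose to the push-forward in which $F_{n-i}/F_{n-i+1}$ varies in $\mathbb P(F_{q_i}/F_{n-i+1})$. By localization,
\[
 [w]=\sum\ \Phi(t_1,\ldots,t_r)\prod_{i}\ \prod_{Y}(1-t_i/Y)^{-1}.
\]
The sum is over distinct roots $t_i$ of $F_{q_i}$, and $Y$ runs over the roots of $F_{q_i}$ other than $t_1,\ldots,t_i$. Since $\prod_{i<k}(1-t_k/t_i)=\Delta\prod_it_i^{i-r}$, and $\Delta\Phi$ vanishes when two variables coincide, this is the asserted formula.
\end{proof}

Let $N_w$ be the matrix obtained from $M_w$ by erasing the brackets and using the variable $t_i$ for the index $i$. Each term of $\Pf(N_w)$ is a product of factors in disjoint sets of variables. So $I_1\cdots I_r\Pf(N_w)=\Pf(M_w)$ by Lemma~\ref{l.br}, as in de Bruijn's integration formula \cite{dB}. Theorem~\ref{t.pf} will therefore follow from
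\begin{equation}\label{e.goal}
 \Delta\Phi=\Pf(N_w).
\end{equation}

\section{A Pfaffian formula in K-theory}\label{s.pf}

We use the following form of Schur's identity, for $N$ even:
\begin{equation}\label{e.schur}
 \prod_{1\leq i<k\leq N}\kappa(\xi_i,\xi_k)=\Pf\big(\kappa(\xi_i,\xi_k)\big).
\end{equation}
It is obtained from the usual form, with entries $(z_i-z_k)/(z_i+z_k)$, by setting $z=(1+\xi)/(1-\xi)$. An odd number of variables is handled by appending the value $-1$, since $\kappa(\xi,-1)=1$.

\subsection{Skew elements}

The idea is that shortening a row modifies $E$ along a hyperplane, and each modification contributes one more variable to \eqref{e.schur}.

When $d=0$, the element $\tilde w$ is Grassmannian, and its Schubert variety is $\{S\subseteq E\}$. This variety is smooth. Its normal bundle is the kernel of the surjection from $\Hom(S,V/E)$ to $\bigwedge^2S^*$ in type C, or to $\mathrm{Sym}^2S^*$ in types B and D. With $h_E=\eta\, e_{E^*}$, its class in all three types is
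\begin{equation}\label{e.base}
 \frac{\prod_ih_E(t_i)}{\prod_i(1-t_i^2)\prod_{i<k}(1-t_it_k)} .
\end{equation}

For general $d$, we reach $\tilde w$ from this element by shortening rows $1,2,\ldots,d$ in turn from the right. The letters removed from row $j$ commute with what remains of rows $1,\ldots,j-1$. Thus $\Phi$ is obtained by applying $D_{p_d}\cdots D_{p_1}$ to the numerator of \eqref{e.base}, where $D_p=\partial_{p-1}\cdots\partial_1\partial_0$.

In type D, the operator $D_p$ is alternately $\partial_{p-1}\cdots\partial_2\partial_0$ and $\partial_{p-1}\cdots\partial_2\partial_1$. It turns a function of one of the two maximal isotropic spaces containing $E_1$ into a function of the other. We write \eqref{e.base} for $E$ if $d$ is even and for the other space if $d$ is odd, so that the final result is a function of $E$.

Let $\Psi$ be a function of a maximal isotropic space $L\supseteq E_p$. The operator $D_p$ is the push-forward over all choices of a hyperplane $H\subset L$ containing $E_p$, together with a maximal isotropic space $L'\supset H$. In types B and C, the space $L'$ varies in a $\mathbb P^1$. In type D it is the unique choice other than $L$. By localization,
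\begin{equation}\label{e.Dp}
 D_p\Psi(L)=\gamma\,\Psi(L)+\sum_{u}\frac{\Psi(L^u)}{\eta(1/u)\prod_{u'\neq u}(1-u'/u)} .
\end{equation}
Here $u$ and $u'$ run over the roots of $L/E_p$, and $L^u$ is obtained from $L$ by replacing the root $u$ with $1/u$. The coefficient $\gamma$ is determined by $D_p1=1$, and this term is absent in type D.

We now write \eqref{e.Dp} as an integral. Since \eqref{e.goal} is an identity of rational functions, we may take the $X_k$ to be general complex numbers of modulus one. Choose $\varrho_0>\cdots>\varrho_d>1$, and take $|t_i|<1/\varrho_0$. Let $A_j$ be the annulus $1/\varrho_j<|u|<\varrho_j$, and write $\int_jf$ for $\frac1{2\pi\sqrt{-1}}\int_{\partial A_j}f(u)\frac{du}u$. For a rational function $h$, put
\[
 h^u(t)=h(t)\,\frac{1-t/u}{1-tu}=h(t)\,u^{-1}\kappa(u,t).
\]
Then $h_{L^u}=(h_L)^u$, and $h^u=h$ for $u=\pm1$. For $h$ whose finite zeros and poles lie in $A_j$, define
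\[
 \Psi_0[h]=\prod_ih(t_i),\qquad
 \Psi_j[h]=\int_j\Psi_{j-1}[h^u]\,\frac{e_{E_{p_j}^*}(1/u)}{h(1/u)} .
\]

\begin{lemma}\label{l.int}
For each $T$-fixed maximal isotropic space $L\supseteq E_{p_j}$, the value of $D_{p_j}\cdots D_{p_1}\Psi_0$ at $L$ is $\Psi_j[h_L]$.
\end{lemma}

\begin{proof}
We use induction on $j$. The function $\Psi_{j-1}[(h_L)^u]$ is holomorphic for $u\in A_{j-1}$. So the poles of the integrand in $A_j$ are simple, and lie at the roots of $L/E_{p_j}$ and at the zeros of $\eta$. The residues at the roots give the sum in \eqref{e.Dp}.

The zeros of $\eta$ are among $\pm1$. They therefore contribute $\gamma'\,\Psi_{j-1}[h_L]$, with $\gamma'$ independent of $\Psi_{j-1}$. If we replace $\Psi_{j-1}$ by $1$, the function being integrated vanishes at $0$ and tends to $1$ at $\infty$, so the integral is $1$. Hence $\gamma'=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pf} for skew elements]
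Unwind the recursion, using $\kappa(u,1/u')=1/\kappa(u,u')$. The variable $u_k$ acquires a factor $u_k^{-1}\kappa(u_k,t_i)$ for each $i$, and a factor $u_k\kappa(u_k,u_j)$ for each $j<k$. By \eqref{e.base} and Lemma~\ref{l.int},
\[
 \Delta\Phi=\prod_i\phi(t_i)\int_d\!\cdots\!\int_1\ \prod_j\psi_j(u_j)\prod_{j<k}\kappa(u_k,u_j)\prod_{i,j}\kappa(u_j,t_i)\prod_{i<k}\kappa(t_i,t_k).
\]
The product of the $\kappa$'s is the Pfaffian \eqref{e.schur} for the list $u_d,\ldots,u_1,t_1,\ldots,t_r$, with $-1$ appended if $r+d$ is odd. We may integrate it entry by entry.

Since $j\leq r$, the function $\psi_j$ vanishes at $\infty$. If $t$ is outside the closure of $A_j$, then $\int_j\psi_j(u)\kappa(u,t)$ is minus the sum of the residues at $u=1/t$ and $u=0$. This gives
\[
 \int_j\psi_j(u)\kappa(u,t)=\frac{1-t^2}{t}\,\psi_j(1/t)-[\psi_j(u)\kappa(u,t)]_0=g_j(t).
\]
In particular $g_j$ is bounded at $\infty$, and its poles are on the unit circle. In the same way $\int_j\psi_j=-[\psi_j]_0$, and for $j<k$,
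\[
 \int_j\int_k\psi_j(u_j)\psi_k(u_k)\kappa(u_k,u_j)=\int_j\psi_jg_k=-[\psi_jg_k]_0 .
\]
Multiplying row and column $i$ by $\phi(t_i)$, we obtain the matrix $N_w$. This proves \eqref{e.goal}.
\end{proof}

\subsection{Peak elements}

We first compute some Schubert classes. Put $S_k=F_{n-k}$ and $v_k=[S_k/S_{k-1}]$. Let $\mathbf c=(c_1<\cdots<c_r)$ be integers whose absolute values are distinct elements of $\{1,\ldots,n\}$. Let $Z_{\mathbf c}$ be the closure of the set of pairs of flags whose position $v$ satisfies $v^{-1}(n+1-k)=c_k$ for $1\leq k\leq r$. For $c>0$, set
\[
 \vartheta_c(t)=e_{E_c^*}(t),\qquad \vartheta_{-c}(t)=\phi(t)\,e_{E/E_{c-1}}(t).
\]

\begin{lemma}\label{l.prod}
In type D, assume that no $c_k$ equals $\pm1$. Then
\[
 [\OO_{Z_{\mathbf c}}]=\prod_k\vartheta_{c_k}(v_k)\prod_{\substack{k<l\\ c_k+c_l<0}}\frac1{1-v_kv_l}.
\]
\end{lemma}

Products of this kind underlie the formulas of \cite{Kz,HIMN,An}. We verify this one by Demazure operators, in the manner of \cite{IM}.

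\begin{proof}
Suppose all $c_k$ are negative. Then $Z_{\mathbf c}$ is the smooth variety where $S_k\subseteq E_{|c_k|-1}$ for all $k$. Its normal bundle is filtered by the bundles $\Hom(S_k/S_{k-1},S_{k-1}^\perp/E_{|c_k|-1})$, with $S_k^\perp$ in place of $S_{k-1}^\perp$ in types B and D. This gives the formula.

Each of the following moves takes $\mathbf c$ to a larger sequence $s_i\mathbf c$, so $\partial_i$ takes the class of $Z_{\mathbf c}$ to that of $Z_{s_i\mathbf c}$. We check that $\partial_i$ has the same effect on the proposed products. The factors not mentioned are $s_i$-invariant.

(a) Let $i\geq1$, and suppose $\mathbf c$ contains $-i-1$ or $i$ or both, but neither $-i$ nor $i+1$. We have $\vartheta_{-i-1}=(1-t/X_i)\vartheta_{-i}$ and $\vartheta_i=(1-tX_{i+1})\vartheta_{i+1}$, and
\[
 \partial_i(1-t/X_i)=\partial_i(1-t'X_{i+1})=1,\qquad
 \partial_i\big((1-t/X_i)(1-t'X_{i+1})\big)=1-tt' .
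\]
The last factor cancels the denominator of the one pair whose sum changes sign.

(b) In types B and C, the entry $-1$ moves to $1$. Here $\partial_0(1-tX_1)$ is $1+t$ in type B and $1$ in type C, so $\partial_0\vartheta_{-1}=\vartheta_1$.

(c) In type D, if $\pm2$ are absent, the entry $-1$ moves to $2$. Here $\partial_0\big((1-tX_1)(1-tX_2)\big)=1-t^2$, so $\partial_0\vartheta_{-1}=\vartheta_2$.

It remains to reach a negative sequence from $\mathbf c$ by reversing these moves. In types B and C, lower the smallest positive entry to $1$ by (a), send it to $-1$ by (b), and repeat. In type D, lower it to $2$ by (a), send it to $-1$ by (c), and then to $-2$ by (a). Now $\pm1$ are absent again, so we can repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pf} for peak elements]
For $j<r$, the inverse of row $j$ of $\tilde w$ sends $n+1-j$ to $p_j$, and raises each of $p_j,\ldots,n-j$ by one. The inverse of row $r$ sends $n+1-r$ to $-(b+1)$. Hence
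\[
 \tilde w^{-1}(n+1-j)=p_j\quad(j<r),\qquad \tilde w^{-1}(n+1-r)=-(m+1).
\]
The values of $\tilde w^{-1}$ at $1,\ldots,n-r$ are increasing and positive, except that $\tilde w^{-1}(1)=-1$ in type D. So the Schubert variety of $\tilde w$ is pulled back from the Grassmannian of isotropic $r$-planes $S$. There it is the image of $Z_{\mathbf c}$, for $\mathbf c=(-m-1,p_{r-1},\ldots,p_1)$.

The class of a Schubert variety pushes forward to the class of its image. Thus $\Phi$ is the push-forward of the class in Lemma~\ref{l.prod} along the bundle of flags in $S$. Write $t_j=v_{r+1-j}$, and let $\Alt$ denote the signed sum over all permutations of the $t_j$. We have $p_j\leq m$ exactly when $j\geq r-a$, so
\[
 \Delta\Phi=\Alt\Big(G_r(t_r)\prod_{j<r}t_j^{r-j}e_{E_{p_j}^*}(t_j)\prod_{j=r-a}^{r-1}\frac1{1-t_jt_r}\Big).
\]
If $a=0$, this is $\det(G_j(t_i))=\Pf(N_w)$.

Suppose $a>0$. Alternating over $t_{r-a},\ldots,t_{r-1}$ first gives a determinant whose columns are the functions
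\[
 \frac{t^k\,e_{E^*_{b+k}}(t)}{1-tt_r},\qquad k=a,\ldots,1.
\]
The quotient $e_{E_{b+k}^*}/e_{E_m^*}$ is a polynomial of degree $a-k$ with constant term $1$. So column operations replace each $E_{b+k}$ by $E_m$. Next, for $k=1,\ldots,a-1$ in turn, subtract $t_r$ times column $k+1$ from column $k$. This clears the denominator of column $k$, and we get
\[
 \Delta\Phi=\Alt\left(\frac{G_1(t_1)\cdots G_r(t_r)}{1-t_{r-a}t_r}\right).
\]

On the other hand, a nonzero term of $\Pf(N_w)$ matches each of the $r-2$ barred indices with an unbarred one, and matches the two remaining indices with each other. Expanding in this way gives the same alternating sum. The sign $(-1)^{a-1}$ in \eqref{e.peak} accounts for moving position $r-a$ next to position $r$. This proves \eqref{e.goal}.
\end{proof}

\subsection{The determinantal case}

\begin{corollary}[{\cite[Theorem 2]{ACT}}]\label{c.det}
Let $E'_{p_r}\subset\cdots\subset E'_{p_1}\to F'_{q_1}\twoheadrightarrow\cdots\twoheadrightarrow F'_{q_r}$ be vector bundles on $X$ indexed by their ranks, with $p_i\leq q_i+1$. Put $\lambda_i=q_i-r+i$ and $\mu_j=p_j-(r+1-j)$. If the degeneracy locus of the 321-avoiding permutation $w=R_r\cdots R_1$ has the expected codimension, then its class is
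\[
 \det\Big(\sum_{k\geq0}\binom{\mu_j-\lambda_i}{k}\,c^K_{\lambda_i-\mu_j+j-i+k}(F'_{q_i}-E'_{p_j})\Big)\cdot[\OO_X].
\]
\end{corollary}

\begin{proof}
Let $F=E'_{p_1}\oplus F'_{q_1}$, which contains the bundles $E'_p$ through the graph of the map. Let $E=F^*$, and give $V=E\oplus F$ its standard symplectic form. Take $F_q=\ker(F\to F'_q)$, and let $E_p$ be the annihilator of $E'_p$. After completing the flags by the splitting principle, the given locus is $\Omega_w$ for the skew element with $d=r$.

Each $\psi_j$ vanishes at $0$ to order $p_j+j+1-r>0$. So $M_{\bar k\bar\jmath}=0$ and $\Pf(M_w)=\det(M_{\bar\jmath i})$. Moreover $M_{\bar\jmath i}$ is the sum of the residues at $0$ and $\infty$ of $t^{i-j}e_U(t)\,dt/t$, where
\[
 U=E_{p_j}^*-F_{q_i}=F'_{q_i}-E'_{p_j}.
\]
With $z=t/(1-t)$ we have $e_U(t)=(1-t)^{\rk U}\sum_kc_k^K(U)z^k$. Therefore $M_{\bar\jmath i}$ is the constant term at $z=\infty$ of $z^{i-j}(1+z)^{\mu_j-\lambda_i}\sum_kc_k^K(U)z^k$, which is the stated entry.
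\end{proof}

\section{Prym-Brill-Noether loci as degeneracy loci}\label{s.prym}

We return to the curve $C$, which has genus $2g$. Let $\theta$ be the restriction to $\cP$ of the theta class of $C$. It is twice a principal polarization \cite{Mu2}, so $\int_\cP\theta^g=2^gg!$.

\subsection{The symplectic bundle}

We adapt Mumford's construction \cite{Mu1}. Let $w$ be a signed permutation of $1,\ldots,n_0$, and take $n$ much larger than $n_0$ and $g$. For $L\in\cP$, put
\[
 V=L(nP)/L(-nP),\qquad (\sigma,\sigma')=\Res_P\ \sigma\cdot\iota^*\sigma' .
\]
In a coordinate with $\iota(z)=-z$, this pairing is $\Res\sigma(z)\sigma'(-z)\varepsilon(z)\,dz$ for a unit $\varepsilon$. The isomorphism $L\otimes\iota^*L\cong K_C$ is unique up to scale, so $\varepsilon(-z)$ is a multiple of $\varepsilon(z)$. Hence $\varepsilon$ is even, and the pairing is symplectic. Using a Poincar\'e bundle trivialized along $P$, we obtain a symplectic bundle $V$ of rank $2n$ on $\cP$.

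Define subbundles of $V$ with fibers
\[
 F_q=L(-qP)/L(-nP),\qquad E_p=H^0(C,L(nP-pQ))\qquad(|q|\leq n,\ |p|\leq n_0).
\]
They have ranks $n-q$ and $n-p$. We have $F_q^\perp=F_{-q}$, and $E_p^\perp=E_{-p}$ by the residue theorem. Moreover
\[
 E_{-p}\cap F_q=H^0(C,L(pQ-qP)).
\]
Schubert varieties of type C are cut out by the rank conditions $\dim(E_{-p}\cap F_q)\geq r_w(p,q)$. Those with $|p|$ or $|q|$ larger than $n_0$ hold automatically. So $W^w=\Omega_w$, and this defines the scheme structure. Every component has dimension at least $\rho$.

The line bundles $Y_k$, and $X_k$ for $k\leq n_0$, are numerically trivial. Also $\ch(E)=n-\theta$ numerically \cite[Ch.~VII]{ACGH}.

\subsection{The dimension on a general cover}

\begin{lemma}\label{l.g1}
Suppose $g=1$ and $P-Q$ is not torsion. For each $L\in\cP$ there is $v\in\{1,s_0,s_1,\ldots\}$ such that $h^0(L(pQ-qP))=r_v(p,q)$ for all $p,q$. Each $s_i$ occurs for only finitely many $L$.
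\end{lemma}

\begin{proof}
Let $\pi\colon C\to C/\iota$ be the quotient map. Both $\OO(P+Q)$ and $\OO(2P)$ are pullbacks, so $\OO(Q-P)=\pi^*A$ for a non-torsion line bundle $A$ of degree zero. The bundle $\pi_*L$ has rank two and degree zero. It is semistable, because a line subbundle of positive degree would pull back to a subsheaf of $L$ of degree at least two, while $\deg L=1$.

If $L(iQ-iP)$ has a section, then $A^{-i}$ is a Jordan-H\"older factor of $\pi_*L$. So this happens for at most two integers $i$. By Serre duality the set of these integers is symmetric about zero. It is therefore empty or of the form $\{\pm i\}$, and contains no two consecutive integers.

For $p<q$, a section of $L(pQ-qP)$ would give a section of $L(iQ-iP)$ for every $i$ with $p\leq i\leq q$, so none exists. Dually, $h^1(L(pQ-qP))=0$ for $p>q$. Finally, a line bundle of degree one on $C$ has at most one section. These are the values of $r_1$ or of $r_{s_i}$.

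If $L(iQ-iP)=\OO(x)$, then $x+\iota x$ lies in a fixed linear equivalence class. This leaves finitely many choices for $x$.
\end{proof}

\begin{proposition}\label{p.dim}
For general $(C,\iota)$, we have $\dim W^w\leq\rho$, and $W^w$ is empty if $\rho<0$.
\end{proposition}

\begin{proof}
The moduli space of these covers is irreducible, so one example suffices. Take $g$ curves $(C_k,P_k,Q_k)$ as in Lemma~\ref{l.g1}, with torsors $\cP_k$, and glue $Q_k$ to $P_{k+1}$. The result is an admissible double cover. It has a one-parameter smoothing with regular total space, on which the involution fixes sections $P$ and $Q$ through $P_1$ and $Q_g$.

The special fiber is of compact type, so the relative Picard scheme of multidegree $(1,2,\ldots,2)$ is proper. Take the closure in it of the locus $W^w$ of the generic fiber. It is enough to bound the dimension of the special fiber of this closure. Write a point of that fiber as $(L_1,L_2(P_2),\ldots,L_g(P_g))$. The limit of $K_C$ in multidegree $(2,4,\ldots,4)$ is $(K_{C_1},K_{C_2}(2P_2),\ldots,K_{C_g}(2P_g))$, so $L_k\in\cP_k$. Let $v_k$ be the element attached to $L_k$ by Lemma~\ref{l.g1}.

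Choose integers $c_0=q$, $c_1,\ldots,c_{g-1}$, $c_g=p$. After twisting by components of the special fiber, $L(pQ-qP)$ has a limit whose restriction to $C_k$ is $L_k(c_kQ_k-c_{k-1}P_k)$, twisted once more by $P_k$ if $k>1$. Filter its sections by vanishing on $C_1\cup\cdots\cup C_{k-1}$. Semicontinuity gives
\[
 r_w(p,q)\leq\sum_{k=1}^g r_{v_k}(c_k,c_{k-1}).
\]
The minimum of the right side over $c_1,\ldots,c_{g-1}$ is the rank function of the Demazure product $v_1\star\cdots\star v_g$; see \cite{Pf2}. The Bruhat order and the Demazure product of signed permutations are induced from those of the symmetric group. Hence $w\leq v_1\star\cdots\star v_g$, so $(v_1,\ldots,v_g)$ contains a reduced word for $w$.

There are finitely many choices for this word and its positions. By Lemma~\ref{l.g1}, each choice confines $\ell(w)$ of the $L_k$ to finite sets. Since each $\cP_k$ is a curve, the bound follows.
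\end{proof}

\section{Euler characteristics}

\begin{proposition}\label{p.ch}
On $\cP$, modulo numerical equivalence,
\[
 \ch[w]=\sum_{k\geq\ell(w)}(-1)^{k-\ell(w)}H_k(w)\,\frac{\theta^k}{k!}.
\]
\end{proposition}

\begin{proof}
Put $x_i=-c_1(X_i)$ and $\mathsf p_k=\sum_ix_i^k$. Since the $Y_k$ are numerically trivial, we need only the image of $\ch[w]$ in
\[
 H^*(Fl,\QQ)=\QQ[x_1,\ldots,x_n]/(\mathsf p_2,\mathsf p_4,\ldots).
\]
This image is symmetric in $x_{n_0+1},\ldots,x_n$. As in \cite{BH}, it is therefore a polynomial $f_w$ in $x_1,\ldots,x_{n_0}$ and $\mathsf p_1,\mathsf p_3,\ldots$. For $n$ large, these elements and $x_{n_0+1}$ satisfy no relation of degree at most $g+1$. On $\cP$ we substitute $x_i=0$, $\mathsf p_1=\theta$, and $\mathsf p_k=0$ for $k>1$. Call the resulting polynomial $\Gamma_w(\theta)$.

By \eqref{e.dem}, we have $\partial_if-f=(f-s_if)/(\omega_i^{-1}-1)$. Here $\ch(\omega_i^{-1})=\exp(x_{i+1}-x_i)$ for $i\geq1$, while $\ch(\omega_0^{-1})=\exp(2x_1)$ and $s_0\mathsf p_k=\mathsf p_k-2x_1^k$. At $x=0$, the operator $\partial_i-1$ therefore becomes
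\[
 \frac{\partial}{\partial x_{i+1}}-\frac{\partial}{\partial x_i}\quad(i\geq1),\qquad\quad
 \frac{\partial}{\partial x_1}+\frac{\partial}{\partial \mathsf p_1}\quad(i=0).
\]
Applied to $f_w$, the sum over $0\leq i\leq n_0$ telescopes to $\partial f_w/\partial\mathsf p_1$. So in degrees at most $g$,
\[
 \Gamma_w'=\sum_{i:\ ws_i<w}(\Gamma_{ws_i}-\Gamma_w),
\]
with $\Gamma_1=1$ and $\Gamma_w(0)=0$ for $w\neq1$. Sorting words by their last letter gives
\[
 H_{k+1}(w)=\sum_{i:\ ws_i<w}\big(H_k(ws_i)+H_k(w)\big).
\]
Thus the series in the statement satisfies the same recursion and initial conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.prym}]
If $W^w$ is empty, then the pullback of $[w]$ to $\cP$ vanishes. When $\ell(w)\leq g$, its Chern character begins with a positive multiple of $\theta^{\ell(w)}\neq0$. This proves (i), and (iii) follows from (i) and Proposition~\ref{p.dim}.

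Under the hypothesis of (ii), the scheme $W^w$ is Cohen-Macaulay with class $[w]$, by \S\ref{ss.loci}. The Todd class of $\cP$ is $1$. So Hirzebruch-Riemann-Roch and Proposition~\ref{p.ch} give
\[
 \chi(\OO_{W^w})=(-1)^\rho H_g(w)\int_\cP\frac{\theta^g}{g!}=(-1)^\rho\,2^gH_g(w).\qedhere
\]
\end{proof}

\section{Pfaffian and tableau formulas}

For fully commutative $w$, Theorem~\ref{t.pf} puts the Euler characteristic in closed form. If $\ch(U)=\rk U+\theta$, then taking logarithms in terms of Chern roots gives
\[
 \ch e_U(t)=(1-t)^{\rk U}\exp\big(\theta t/(1-t)\big).
\]
Let $M_w(\theta)$ be the matrix of type C obtained from the substitutions
\[
 e_{E_p^*}(t)=(1-t)^{n-p}\exp\frac{\theta t}{1-t},\qquad e_{F_q}(t)=(1-t)^{n-q},\qquad e_{E/E_p}(t)=e_{(E/E_p)^*}(t)=(1-t)^p.
\]
Each bracket is evaluated by its residues at $0$ and $\infty$. The entries are power series in $\theta$ that do not depend on $n$.

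\begin{corollary}
If $w$ is fully commutative and $W^w$ has dimension $\rho$, then $\chi(\OO_{W^w})$ is $2^gg!$ times the coefficient of $\theta^g$ in $\Pf M_w(\theta)$.

If $w$ is a skew element, this number also equals $(-1)^\rho2^g$ times the number of standard set-valued tableaux with entries $1,\ldots,g$ on the shifted skew diagram $(q_1+1,\ldots,q_r+1)/(p_1,\ldots,p_d)$.
\end{corollary}

Such a tableau distributes $1,\ldots,g$ among the boxes, leaving none empty, so that the entries increase from box to box along rows and down columns.

\begin{proof}
The first statement follows from Theorem~\ref{t.pf} and Hirzebruch-Riemann-Roch. For the second, label the boxes of row $j$ by the letters of $R_j$, read from right to left. Since $w$ is fully commutative, its right factors correspond to the order ideals of this diagram, and the left descents of a factor correspond to the maximal boxes of the ideal \cite{St}.

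Read a word with Demazure product $w$ from right to left. Its $k$-th letter either adds a box to the current ideal or repeats the label of a maximal box. Place $k$ in that box. This is a bijection onto the set of tableaux, and Theorem~\ref{t.prym} applies.
\end{proof}

\begin{example}
Take $w=s_0s_2s_1$, of shifted shape $(3,1)/(1)$, and $g=4$. There are eight tableaux. On a general cover, $W^w$ is therefore a curve with $\chi(\OO_{W^w})=-2^4\cdot8=-128$.
\end{example}

\end{document}
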